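\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\KL}{{\cal D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stmt}[1]{\vskip 2ex\noindent{\it #1:} }
\newcommand{\para}[1]{\vskip 2ex\noindent{\bf #1:} }
\newcommand{\eop}{\hfill$\Box$\vskip 2ex}

\begin{document}

\title{Robust State Space Filtering and Control without Knowledge of the Relative Entropy Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimax filter for a Gaussian state-space model is tuned to a relative entropy tolerance, which is rarely known. This paper determines exactly which functions of the tolerance can be guaranteed, as long-run worst-case mean-square errors, by a single causal filter. The answer is an explicit family of inequalities. It covers all nonlinear filters and all non-Gaussian, history-dependent perturbations, and it also holds for linear-quadratic control with output feedback. For every model, one filter matches the nominal performance of the Kalman filter and is exactly minimax for all tolerances below a positive threshold. There is also always a filter which is nominally optimal and within a factor of two of minimax for every tolerance. For state-feedback control, and for filtering a scalar random walk or unstable signal, one policy is exactly minimax for all tolerances. An example shows that this last property can fail.
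\end{abstract}

\begin{IEEEkeywords}
approachability, least-favorable model, minimax filtering, relative entropy, risk-sensitive filtering, robust control, unknown tolerance.
\end{IEEEkeywords}

\section{Introduction}

The sensitivity of least-squares filters to errors in the assumed model has motivated several decades of research. Minimax Wiener filters \cite{KP} were followed by risk-sensitive and $H^\infty$ filters \cite{Whi,SFB,HSK}, and the two approaches were later connected through relative entropy. A risk-sensitive filter or controller is the best response to an opponent who may choose any model in a relative entropy ball around the nominal one \cite{PJD,BJP,YUP,HS}. Levy and Nikoukhah \cite{LN} argued that a tolerance $c$ should be attached to each time step instead of the whole trajectory, and derived a recursive filter for a myopic opponent. Their approach has since been developed in many directions \cite{Zor,ZL,YZ,FFZ}, and linear policies are now known to be minimax for a wide range of uncertainty sets \cite{Foc,Tas,Nyl}.

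All these designs take the size of the uncertainty set as given. In practice $c$ is unknown \cite{YZ}. If it is set too low the filter is not protected, and if it is set too high accuracy is lost when the model happens to be right. The simulations of \cite{LN} exhibit both effects. The tolerance cannot simply be estimated either, since part of a perturbation leaves no trace in the observations. A filter should therefore be judged by its entire {\it risk curve}, which gives its worst-case error as a function of $c$. The basic question is which risk curves can be achieved, and in particular whether robustness must be paid for at all.

We answer this question for time-invariant models and long-run average errors. The achievable curves are characterized by inequalities involving one scalar function, the optimal entropy of a frequency-weighted model matching problem. Each inequality comes from a finite family of Gaussian models which have their own tolerances but generate identically distributed observations. Such families turn out to be the only obstruction. It follows that for small tolerances, the conflict between nominal and robust performance is due entirely to the use of linear filters. One nonlinear filter is as good as the Kalman filter under the nominal model and is minimax for a whole interval of tolerances. In some cases this interval is the half-line, and the cost of ignoring $c$ altogether is always less than a factor of two.

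Section \ref{sec:match} reviews the model matching problem on which the analysis rests. The game and the main theorem are stated in Section \ref{sec:game}, in a form which includes control. The filter is constructed in Section \ref{sec:filter}, and the least-favorable models which establish its optimality are obtained in Section \ref{sec:lf}. Section \ref{sec:all} identifies when one filter is minimax for many tolerances. A scalar model is solved completely in Section \ref{sec:ex}, and Section \ref{sec:conc} concludes.

\section{Weighted Model Matching}
\label{sec:match}

A sequence $(X_k)$ is identified with the series $\sum_k X_kz^k$, so that $z$ is the unit delay. It is causal if it vanishes for $k<0$, strictly causal if it vanishes for $k\le0$, and similarly for anticausal sequences. Let ${\cal R}$ be the set of real rational matrices without poles on the unit circle. Their coefficients decay geometrically. The symbol $\int$ denotes the average over the circle, $X^*$ the pointwise adjoint, and $\ell^2_+$ the space of causal square-summable sequences. A {\it weight} is a function $M\in{\cal R}$ which is positive definite on the circle, and $\|d\|_M^2=\ip{d}{Md}$. The $N$-th block Toeplitz section $M_{[N]}$ of a weight obeys Szeg\H{o}'s inequality
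\begin{equation}
\ln\det M_{[N]}\ \ge\ N\int\ln\det M . \label{szego}
\end{equation}

Fix $S,H\in{\cal R}$, where $S$ has $p$ columns and $H$ is causal with a constant left inverse. For a weight $M$, define the nonnegative operator $K=K(M)$ on $\ell^2_+$ by
\begin{equation}
\ip{\nu}{K\nu}=\min\{\|S\nu-Hu\|_M^2 : u\in\ell^2 \mbox{ strictly causal}\}. \label{K}
\end{equation}
We call $M$ {\it admissible} if $\|K(M)\|<1$. In this case we define the symmetric $p\times p$ matrix $\Delta=\Delta(M)$ and the number $\Psi(M)$ by
\begin{equation}
\zeta^\top\Delta\zeta=\min\{\ip{\nu}{(I-K)\nu}:\nu\in\ell^2_+,\ \nu_0=\zeta\},
\qquad \Psi(M)=-\tfrac12\ln\det\Delta . \label{Psi}
\end{equation}
Thus $\Delta^{-1}$ is the leading block of $(I-K)^{-1}$. The operator $K(M)$ is nondecreasing and positively homogeneous in $M$. By (\ref{Psi}), $\Delta$ is nonincreasing and concave in $K$, and $0<\Delta\le I-K_{00}$. Hence $\Psi$ is nonnegative and nondecreasing, and it is convex as a function of $K$.

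Two further properties will be needed. If $\beta(z)$ is a scalar Blaschke factor, for example $\beta=z$, then using $\beta u$ in (\ref{K}) shows that, for complex sequences as well,
\begin{equation}
\ip{\beta\nu}{K\beta\nu}\le\ip{\nu}{K\nu}. \label{shift}
\end{equation}
Next, factor $H^*MH=O^*O$ with $O$ and $O^{-1}$ causal and in ${\cal R}$. Put $Y=O^{-*}H^*MS$ and $\Xi(M)=S^*MS-Y^*Y$. Then $\|S\nu-Hu\|_M^2=\ip{\nu}{\Xi\nu}+\|Y\nu-Ou\|^2$, so that
\begin{equation}
\ip{\nu}{K\nu}=\ip{\nu}{\Xi\nu}+\|(Y\nu)_{\le0}\|^2 . \label{struct}
\end{equation}
Therefore $K$ is the sum of the Toeplitz operator with symbol $\Xi$ and a nonnegative operator of finite rank, whose range consists of rational sequences.

The following lemma is the classical maximum entropy solution of the matching problem \cite{DG,GD,MG}. We include a proof because we need the exact form of its last assertion.

\stmt{Lemma 1} If $M$ is admissible, there is a strictly causal $U\in{\cal R}$ such that $X=S-HU$ satisfies $X^*MX<I$ on the circle and, with $\Phi=(I-X^*MX)^{-1}$,
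\begin{equation}
\tfrac12\int\ln\det\Phi=\Psi(M),\qquad H^*MX\Phi\ \mbox{ is anticausal}. \label{L1}
\end{equation}

\stmt{Proof} Let $\iota=(I_p,0,0,\ldots)$ and $a=(I-K)^{-1}\iota$, so that $a_0=\Delta^{-1}$. By (\ref{struct}), $I-\Xi>0$ on the circle. Its spectral factorization shows that the inverse of its Toeplitz operator preserves rational sequences, and hence $a\in{\cal R}$. Let $\hat u=O^{-1}(Ya)_{>0}$ be the minimizer in (\ref{K}) for the columns of $a$, and let $b=Sa-H\hat u$.

The normal equations say that $H^*Mb$ is anticausal and that $Ka=(S^*Mb)_{\ge0}$. Thus $a-S^*Mb-I$ is strictly anticausal, and
\[
a^*a-b^*Mb=a^*(a-S^*Mb)+\hat u^*H^*Mb
\]
equals $a_0$ plus a strictly anticausal function. Since it is Hermitian, it equals $a_0$. In particular $a$ is invertible on the circle.

Suppose $a(z_0)\zeta=0$ with $|z_0|<1$ and $\zeta\ne0$. Write $a\zeta=\beta\nu$, where $\beta$ is the Blaschke factor vanishing at $z_0$ and $\nu$ is causal. The sequence $\beta(0)\nu$ has the same zeroth coefficient as $a\zeta$. By (\ref{shift}) and $|\beta(0)|<1$, it gives a strictly smaller value to the quadratic form of $I-K$. This is impossible, since $(I-K)a\zeta=\iota\zeta$ makes $a\zeta$ the minimizer in (\ref{Psi}) for its zeroth coefficient. So $a^{-1}$ is causal and belongs to ${\cal R}$.

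Take $U=\hat ua^{-1}$. Then $X=ba^{-1}$ and
\begin{equation}
\Phi=a\,a_0^{-1}a^* . \label{Phi}
\end{equation}
Jensen's formula gives $\int\ln\det\Phi=\ln\det a_0$. Finally, $H^*MX\Phi=(H^*Mb)a_0^{-1}a^*$ is anticausal. \eop

\section{Robust Filtering with an Unknown Tolerance}
\label{sec:game}

Consider the nominal model
\begin{equation}
x_{t+1}=Ax_t+Bv_t,\qquad y_t=Cx_t+Dv_t, \label{model}
\end{equation}
where $x_t\in{\mathbb R}^n$, $y_t\in{\mathbb R}^p$, and $v_t\in{\mathbb R}^m$ is standard white Gaussian noise. We assume that $DD^\top>0$ and that the Kalman filtering Riccati equation has a stabilizing solution $P$. This holds if $(A,C)$ is detectable and, as in \cite{LN}, $[B^\top\ D^\top]$ is invertible. Nominally $x_0\sim{\cal N}(0,P)$ is independent of the noise.

Let $\bar x_t$ be the steady-state Kalman predictor with $\bar x_0=0$. Denote its gain by $G$, and put $F=A-GC$ and $\Omega=CPC^\top+DD^\top$. The Kalman error $\xi_t=x_t-\bar x_t$ and the normalized innovation $\nu_t$ obey
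\begin{equation}
\xi_{t+1}=F\xi_t+(B-GD)v_t,\qquad \nu_t=\Omega^{-1/2}(C\xi_t+Dv_t). \label{xi}
\end{equation}

A {\it model} is a law $Q$ for $(x_0,v_0,v_1,\ldots)$. Write $\KL$ for relative entropy. The set ${\cal B}(c)$ consists of the models whose initial law has finite relative entropy with respect to ${\cal N}(0,P)$, and for which
\begin{equation}
\E_Q\,\KL\big(Q(v_t\in\cdot\,|\,x_0,v_0,\ldots,v_{t-1}),\,{\cal N}(0,I)\big)\le c\qquad\mbox{for all }t\ge0 . \label{ball}
\end{equation}
This is the incremental constraint of \cite{LN}, averaged over past observations. The transitions may be non-Gaussian and may depend on the whole past. An expectation without a subscript refers to the nominal model.

A {\it policy} $f$ is a sequence of Borel maps $u_t=f_t(\nu_0,\ldots,\nu_{t-1})$, $t\geq0$. Every estimator of $x_t$ from $y_0,\ldots,y_{t-1}$ has the form $\bar x_t+u_t$, and its error is $e_t=\xi_t-u_t$. We allow the more general error
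\begin{equation}
e=L\xi+\bar H\nu_+-Hu, \label{err}
\end{equation}
where $\nu_+=(\nu_t)_{t\ge0}$, $L$ is a constant matrix, $\bar H,H\in{\cal R}$ are causal, and $H$ has a constant left inverse. Filtering is the case $L=H=I$, $\bar H=0$. The risk curve of $f$ and the minimax risk are
\begin{equation}
R_f(c)=\sup_{Q\in{\cal B}(c)}\limsup_{T\to\infty}\frac1T\,\E_Q\sum_{t<T}|e_t|^2,\qquad R^\star(c)=\inf_fR_f(c). \label{risk}
\end{equation}
The maximizer is not required to be myopic.

\para{Control} Add an input $B_1w_t$ to the dynamics, with $(A,B_1)$ stabilizable, and let $e_t=(L_xx_t,L_ww_t)$ with $L_x,L_w$ invertible. Adding the same input to the Kalman predictor leaves (\ref{xi}) unchanged. Choose $G_c$ such that $A-B_1G_c$ is stable. Every controller based on $y_0,\ldots,y_{t-1}$ can be written as $w_t=-G_c\bar x_t-u_t$. Then $e$ has the form (\ref{err}), and $[G_cL_x^{-1}\ \ L_w^{-1}]$ is a left inverse of $H$. State feedback is the case $C=A$, $D=B$, for which $P=0$ and $\xi=0$.

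\para{Observed and hidden parts of the error} Extend the nominal noise to negative times, with $x_0=\sum_{k\ge1}F^{k-1}(B-GD)v_{-k}$. Then $\xi=Zv$ and $\nu=Jv$, where $Z,J\in{\cal R}$ are causal and $JJ^*=I$. The cross spectrum
\[
ZJ^*=P(I-z^{-1}F^\top)^{-1}C^\top\Omega^{-1/2}
\]
is anticausal. Put
\[
\Pi=I-J^*J,\qquad S=LZJ^*+\bar H,\qquad Z_\perp=LZ\Pi,\qquad \Sigma=Z_\perp Z_\perp^* .
\]
With $\eta=Z_\perp v$, equation (\ref{err}) becomes
\begin{equation}
e_t=\eta_t+(S\nu_+-Hu)_t,\qquad t\ge0 . \label{split}
\end{equation}
Nominally $\nu$ is standard white noise, and $\eta$ is independent of $\nu$ with spectrum $\Sigma$. In filtering, $\eta$ is the error of the noncausal smoother.

We apply Section \ref{sec:match} to this pair $(S,H)$, and write
\[
\sigma=\|\Sigma\|_\infty,\qquad \kappa=\|K(I)\|,\qquad \alpha=\tr K(I)_{00}.
\]
The optimal nominal cost, given by Wiener and LQG theory, is $\alpha+\int\tr\Sigma$. In filtering it equals $\tr P$. We exclude the degenerate case $\alpha=0$, in which the observed part of the error can be cancelled completely. For $0<\theta<1/\sigma$, define
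\begin{equation}
M_\theta=\theta(I-\theta\Sigma)^{-1},\qquad h(\theta)=-\tfrac12\int\ln\det(I-\theta\Sigma). \label{Mth}
\end{equation}
These weights increase with $\theta$, and are admissible on an interval $(0,\theta_\star)$ with $0<\theta_\star<\infty$. On this interval we put
\[
\Lambda(\theta)=h(\theta)+\Psi(M_\theta).
\]

A {\it mixture} $\mu$ assigns probabilities $\mu_i$ to finitely many points $\theta_i\in(0,\theta_\star)$. Its weight $M_\mu=\sum_i\mu_iM_{\theta_i}$ is admissible by monotonicity. We say that $g:(0,\theta_\star)\to(-\infty,\infty]$ is {\it feasible} if
\begin{equation}
\Psi(M_\mu)\le\sum_i\mu_i\big(g(\theta_i)-h(\theta_i)\big)\qquad\mbox{for every mixture }\mu, \label{feas}
\end{equation}
and we associate with $g$ the curve
\begin{equation}
r_g(c)=\inf_{0<\theta<\theta_\star}\frac2\theta\big(c+g(\theta)\big). \label{rg}
\end{equation}

\stmt{Theorem 1}
\begin{itemize}
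\item[a)] For every feasible $g$ there is a policy $f$ with $R_f(c)\le r_g(c)$ for all $c\ge0$.
\item[b)] For every policy $f$ there is a feasible $g$ with $R_f(c)\ge r_g(c)$ for all $c>0$.
\item[c)] Let $r$ be finite, concave and nondecreasing on $(0,\infty)$. A policy with $R_f\le r$ on $(0,\infty)$ exists if and only if $r(c)\ge2c/\theta_\star$ for all $c>0$ and the function $g(\theta)=\sup_{c>0}(\theta r(c)/2-c)$ is feasible.
\end{itemize}
\vskip 1ex

Part a) is proved in Section \ref{sec:filter}, and parts b) and c) in Section \ref{sec:lf}.

\para{Relation to prior work} For a point mass $\mu$, condition (\ref{feas}) reads $g(\theta)\ge\Lambda(\theta)$, and $\Lambda(\theta)$ is the optimal risk-sensitive cost \cite{Whi,GD}. This case expresses the known link between risk sensitivity and robustness for a given tolerance \cite{PJD,BJP,YUP,HS}. The remaining inequalities, and the fact that together they are sufficient, are the contribution of Theorem 1.

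Tradeoffs between the nominal cost and one worst-case criterion have been studied in mixed $H^2/H^\infty$ estimation \cite{HHK} and in adversarially robust control \cite{Lee}. Hassibi and Kailath \cite{HK} showed that finite-horizon mixed estimation leads to nonlinear filters. Linear solutions of a Nehari problem which are within constant factors of both the $H^2$ and $H^\infty$ optima go back to \cite{KLW}. Merhav \cite{Mer} gave conditions under which one strategy asymptotically minimizes all exponential moments of a loss, for memoryless sources on a finite alphabet. None of these works describes the set of achievable risk curves.

Our construction uses Blackwell's approachability principle \cite{Bla}, implemented with exponential weights \cite{CL}. The role of indistinguishable opponents is familiar from finite games with partial monitoring \cite{Per}. Those results do not apply directly here. Our losses are unbounded and have memory, and their exponential moments must be controlled, although a filter designed for one weight may have infinite exponential moments for another.

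\section{Tolerance-Free Robust Filter}
\label{sec:filter}

We first control finitely many risk-sensitive costs at once. Subscripted letters $C_0,C_1,\ldots$ denote constants which do not depend on the horizon.

\stmt{Proposition 1} Let $g$ be feasible and finite at $\theta_1,\ldots,\theta_k$, and let $\epsilon>0$. There are a policy and constants $C_0\geq1$ and $\lambda<1$ such that $|u_t|\le C_0\sum_{s<t}\lambda^{t-s}|\nu_s|$ and
\begin{equation}
\E\exp\Big(\frac{\theta_i}2\sum_{t<T}|e_t|^2\Big)\le C_0\exp\big(T(g(\theta_i)+2\epsilon)\big)\qquad\mbox{for all $i$ and $T$}. \label{prop1}
\end{equation}

\stmt{Proof} Write $M_i=M_{\theta_i}$ and $\bar g_i=g(\theta_i)-h(\theta_i)$, which is nonnegative by (\ref{feas}). Apply Lemma 1 at each point $\mu$ of the probability simplex of ${\mathbb R}^k$. By continuity and compactness, there are $\gamma>0$ and a Borel map $\mu\mapsto U_\mu$ taking finitely many values, such that $X_\mu=S-HU_\mu$ satisfies
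\begin{equation}
X_\mu^*M_\mu X_\mu\le(1-3\gamma)I,\qquad
-\tfrac12\int\ln\det\big((1-\gamma)I-X_\mu^*M_\mu X_\mu\big)\le\mu\cdot\bar g+\epsilon . \label{net}
\end{equation}
Let $U_\circ$ and $X_\circ$ correspond to the point mass at the largest $\theta_i$. Since the weights are ordered, $X_\circ^*M_iX_\circ\le(1-3\gamma)I$ for {\it every} $i$. The filter $U_\circ$ will serve as a safeguard.

\vskip 1ex\noindent{\it Step 1. One block.}
Let $\nu$ be supported on $\{0,\ldots,N-1\}$. Given $\mu$ and parameters $\delta,\varrho>0$, define
\[
\varrho_s^2=\sum_{t\le s}|\nu_t|^2,\qquad \chi_s=\min\{1,\delta\ln_+(\varrho_s/\varrho)\},
\]
and let the response to the block be
\begin{equation}
u=\sum_s\big((1-\chi_s)U_\mu+\chi_sU_\circ\big)z^s\nu_s . \label{rule}
\end{equation}
This rule is strictly causal. It moves from $U_\mu$ to $U_\circ$ slowly, on the scale of the logarithm of the observed energy.

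Let $\bar\chi=\chi_{N-1}$ and $\bar X=(1-\bar\chi)X_\mu+\bar\chi X_\circ$. The residual $d=S\nu-Hu$ is
\[
d=\bar X\nu+(X_\circ-X_\mu)\sum_s(\chi_s-\bar\chi)z^s\nu_s .
\]
We have $|\chi_s-\bar\chi|\le\delta\ln(\|\nu\|/\varrho_s)$ whenever $\nu_s\ne0$. Since $\ln^2x$ decreases on $(0,1)$, comparison with an integral gives
\[
\sum_s(\chi_s-\bar\chi)^2|\nu_s|^2\le\frac{\delta^2}4\|\nu\|^2\int_0^1\ln^2x\,dx\le\delta^2\|\nu\|^2 .
\]
We can therefore fix $\delta$, independently of $N$, $\varrho$ and $\mu$, so that $\|d\|_{M_i}^2\le\|\bar X\nu\|_{M_i}^2+\gamma\|\nu\|^2$ for all $i$.

Define the block costs $q_i=\frac12\|d\|^2_{M_i}+\frac\gamma2\|\nu\|^2$. Both $X_\mu$ and $X_\circ$ satisfy the first bound of (\ref{net}) for the weight $M_\mu$, and hence so does $\bar X$. Thus $\mu\cdot q\le\frac12(1-\gamma)\|\nu\|^2$ for every $\nu$. If $\|\nu\|\le\varrho$, then $d=X_\mu\nu$. For standard Gaussian $\nu$, choose $\varrho=\varrho(N)$ so that
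\[
\E\big[e^{(1-\gamma)\|\nu\|^2/2};\ \|\nu\|>\varrho\big]\le1 .
\]
A Gaussian integration, (\ref{szego}) and (\ref{net}) then give
\begin{equation}
\E\,e^{\mu\cdot q}\le e^{N(\mu\cdot\bar g+\epsilon)}+1\le2e^{N(\mu\cdot\bar g+\epsilon)} . \label{blockA}
\end{equation}
Moreover, either $\bar\chi=1$ and $\bar X=X_\circ$, or $\|\nu\|\le\varrho e^{1/\delta}$. Consequently, uniformly in $\mu$,
\begin{equation}
0\le q_i\le\tfrac12(1-\gamma)\|\nu\|^2+C_1\qquad\mbox{for all }i . \label{blockB}
\end{equation}

\vskip 1ex\noindent{\it Step 2. Choice of the mixture.}
Cut the innovations into consecutive blocks of length $N$, apply the time translate of (\ref{rule}) to each block, and add the responses. The costs $q_i$ of a block are known as soon as its innovations have been observed. Let $s_{i,b}$ be the sum of the excess costs $\tilde q_i=q_i-N\bar g_i$ over the first $b$ blocks. For block $b+1$ use
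\begin{equation}
\mu_i=\frac{\exp(\beta s_{i,b})}{\sum_{j}\exp(\beta s_{j,b})}, \label{hedge}
\end{equation}
where $\beta>0$. By Hoeffding's lemma, the potential $\Upsilon_b=\beta^{-1}\ln\sum_i\exp(\beta s_{i,b})$ satisfies
\[
\Upsilon_{b+1}-\Upsilon_b=\frac1\beta\ln\sum_i\mu_ie^{\beta\tilde q_i}
\le\min\Big\{\max_i\tilde q_i,\ \mu\cdot\tilde q+\frac\beta2\max_i\tilde q_i^{\,2}\Big\}.
\]
By (\ref{blockB}) there is a radius $\varrho'$, independent of $\mu$, such that $\E[e^{\max_i\tilde q_i};\|\nu\|>\varrho']\le1$. For $\|\nu\|\le\varrho'$ the $\tilde q_i$ are uniformly bounded, so we can fix $\beta$ such that $\exp(\frac\beta2\max_i\tilde q_i^{\,2})\le\frac32$ there.

Each block is independent of the earlier ones. By (\ref{blockA}), the conditional expectation of $\exp(\Upsilon_{b+1}-\Upsilon_b)$ is at most $3e^{N\epsilon}+1\le4e^{N\epsilon}$. Since $s_{i,b}\le\Upsilon_b$, for $N\ge(\ln4)/\epsilon$ we obtain
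\begin{equation}
\E\exp\Big(\sum_{\mbox{\scriptsize first $b$ blocks}}q_i\Big)\le k^{1/\beta}\exp\big(bN(\bar g_i+2\epsilon)\big). \label{blocks}
\end{equation}

\vskip 1ex\noindent{\it Step 3. Interactions between blocks.}
For $j=0,\ldots,N-1$, let $u^{j}$ be the policy which applies $U_\circ$ to a short initial block $\nu_0,\ldots,\nu_{j-1}$, and applies Step 2 to the innovations from time $j$ on. Our policy is $u=N^{-1}\sum_ju^{j}$. It has the stated growth bound, since only finitely many filters of ${\cal R}$ are involved.

Let $d_s^j=((1-\chi_s)X_\mu+\chi_sX_\circ)z^s\nu_s$ be the residual due to $\nu_s$ under $u^j$, with $\chi_s=1$ in the initial block. There are $C_2$ and $\lambda<1$, independent of $N,\varrho,\beta$, such that
\begin{equation}
|\ip{d^j_s}{M_id^j_{s'}}|\le C_2\lambda^{|s-s'|}|\nu_s||\nu_{s'}| . \label{corr}
\end{equation}
Fix a time $T'$, and put $\nu'=(\nu_0,\ldots,\nu_{T'-1})$ and $d=N^{-1}\sum_j\sum_{s<T'}d_s^j$. Two times $s,s'$ lie in different blocks for at most $|s-s'|$ values of $j$. By (\ref{corr}), the cross terms between different blocks, averaged over $j$, are at most
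\[
\frac{C_2}N\sum_{l\in{\mathbb Z}}|l|\lambda^{|l|}\,\|\nu'\|^2 .
\]
We now fix $N\ge(\ln4)/\epsilon$ so that this is at most $\frac\gamma2\|\nu'\|^2$, and then fix $\varrho$ and $\beta$ as above. Convexity of the squared norm yields
\[
\tfrac12\|d\|_{M_i}^2+\tfrac\gamma4\|\nu'\|^2\le\frac1N\sum_j\ \sum_{\mbox{\scriptsize blocks of }u^j}q_i ,
\]
where the last block is truncated at $T'$ and completed by zeros. The initial block and the truncated block both satisfy (\ref{blockB}), so each contributes a bounded factor to the exponential moment. By convexity of the exponential and (\ref{blocks}),
\begin{equation}
\E\exp\big(\tfrac12\|d\|_{M_i}^2+\tfrac\gamma4\|\nu'\|^2\big)\le C_3\exp\big(T'(\bar g_i+2\epsilon)\big). \label{obs}
\end{equation}

\vskip 1ex\noindent{\it Step 4. The hidden part.}
Take $T'=T+l$ with $l\geq0$. By (\ref{split}), on $[0,T)$ we have $e=\eta+d+d'$, where $d'$ is the restriction to $[0,T)$ of $S(\nu_t)_{t\ge T'}$. Let $\phi$ be the vector formed by the values of $d+d'$ on $[0,T)$. Integrating out $\eta$ gives
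\[
\E\Big[\exp\Big(\frac{\theta_i}2\sum_{t<T}|e_t|^2\Big)\Big|\,\nu\Big]
=\det(I-\theta_i\Sigma_{[T]})^{-1/2}\exp\Big(\tfrac12\phi^\top(\theta_i^{-1}I-\Sigma_{[T]})^{-1}\phi\Big).
\]
The first factor is at most $e^{Th(\theta_i)}$ by (\ref{szego}). The quadratic form in $\phi$ is the maximum of $2\ip{\psi}{d+d'}-\ip{\psi}{M_i^{-1}\psi}$ over sequences $\psi$ supported on $[0,T)$. Dropping the support constraint bounds it by $\|d+d'\|^2_{M_i}$.

By (\ref{corr}), $\|d\|_{M_i}$ is at most a constant times $\|\nu'\|$, so that
\[
\|d+d'\|^2_{M_i}\le\|d\|^2_{M_i}+\tfrac\gamma2\|\nu'\|^2+C_4\|d'\|^2 .
\]
The centered Gaussian vector $d'$ is independent of $\nu'$, and $\E\|d'\|^2\to0$ as $l\to\infty$, uniformly in $T$. Fix $l$ such that $C_4\E\|d'\|^2\le\frac12$. Then $\E\exp(\frac12C_4\|d'\|^2)\le\sqrt2$, and (\ref{prop1}) follows from (\ref{obs}). \eop

To pass to the perturbed models, we use the variational inequality
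\begin{equation}
\E_{Q}\,\phi\le\KL(Q,Q')+\ln\E_{Q'}e^{\phi}, \label{DV}
\end{equation}
valid for any two laws and any $\phi\geq0$.

\stmt{Proof of Theorem 1 a)} Let $Q\in{\cal B}(c)$. Taking $\phi=|v_t|^2/4$ in (\ref{DV}) gives
\begin{equation}
\E_Q|v_t|^2\le4c+2m\ln2 . \label{mom}
\end{equation}
Similarly $\E_Q|x_0|^2<\infty$. Hence $\xi_t$ and $\nu_t$ have bounded second moments.

The relative entropy of $\xi_t$ with respect to ${\cal N}(0,P)$ is bounded as well. Indeed, $\xi_t$ lies in the range of $P$, which is the reachable subspace of $(F,B-GD)$. On this subspace, the nominal density of $\xi_t$ given $(x_0,v_0,\ldots,v_{t-n-1})$ is bounded by a constant. The expected relative entropy of the actual conditional law with respect to it is at most $nc$. By convexity, the relative entropy of $\xi_t$ is therefore at most $nc+C_5(1+\E_Q|\xi_t|^2)$ for $t\ge n$. It is finite for $t<n$ by data processing. The chain rule and convexity now show that, for a constant $C_Q$ and all $s<T$, the law of $(\xi_s,v_s,\ldots,v_{T-1})$ has relative entropy at most
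\begin{equation}
C_Q+c(T-s) \label{window}
\end{equation}
with respect to its nominal law.

If $g\equiv\infty$ there is nothing to prove. Otherwise choose a sequence $(\theta_i,g(\theta_i))$ which is dense in the finite part of the graph of $g$. The infimum (\ref{rg}) may be taken along this sequence. Let $f^k$ and $C_{0,k}$ be given by Proposition 1 for $\theta_1,\ldots,\theta_k$ and $2\epsilon=1/k$. For times $0=T_1<T_2<\cdots$, define $f$ by running $f^k$ afresh on the innovations of $[T_k,T_{k+1})$.

On this interval $e=e^k+\tau^k$. Here $e^k$ is the same function of $(\xi_{T_k},v_{T_k},\ldots)$ as the error of $f^k$ is of $(x_0,v_0,\ldots)$, and $\tau^k$ is the response of $\bar H$ and $H$ to inputs before $T_k$. The growth bounds give $\E_Q\|\tau^k\|^2\le C_{6,k}\sup_t\E_Q|\nu_t|^2$, where $C_{6,k}$ depends neither on $Q$ nor on the switching times. Choose these times so that
\[
\sum_{j\le k}(1+\ln C_{0,j}+C_{6,j})=o(T_k).
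\]
For $k\ge i$ and $T_k<T\le T_{k+1}$, (\ref{prop1}), (\ref{DV}) and (\ref{window}) imply
\[
\frac{\theta_i}2\,\E_Q\sum_{T_k\le t<T}|e^k_t|^2\le(T-T_k)\Big(c+g(\theta_i)+\frac1k\Big)+C_Q+\ln C_{0,k}.
\]
The intervals with $k<i$ have finite expected cost. Summing over $k$, and using Minkowski's inequality for the terms $\tau^k$, we get $R_f(c)\le2(c+g(\theta_i))/\theta_i$ for every $i$ and every $c\geq0$. \eop

\para{Summary} The filter adds to the Kalman estimate a correction drawn from a bank of linear filters. It keeps one score $s_{i,b}$ for each risk-sensitivity parameter, which measures how far the corresponding guarantee is behind schedule. The scores determine a mixed frequency weight through (\ref{hedge}), and the filter designed for that weight is applied. No tolerance is estimated.

\section{Least-Favorable Models}
\label{sec:lf}

For a known tolerance, one least-favorable model suffices. Here we need a family of models which the observations cannot tell apart.

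\stmt{Lemma 2} For every mixture $\mu$ there are Gaussian models $Q_i\in{\cal B}(c_i)$ with a common law of the innovations, and numbers $\rho_i$, such that
\begin{equation}
\sum_i\mu_i\Big(\frac{\theta_i\rho_i}2-c_i\Big)=\Psi(M_\mu)+\sum_i\mu_ih(\theta_i) \label{L2a}
\end{equation}
and, for every policy and every $T$,
\begin{equation}
\sum_i\mu_i\theta_i\,\E_{Q_i}\sum_{t<T}|e_t|^2\ge T\sum_i\mu_i\theta_i\rho_i-C_7 . \label{L2b}
\end{equation}

\stmt{Proof} Let $U,X,\Phi$ be given by Lemma 1 for $M_\mu$, and write $M_i=M_{\theta_i}$. Let $\nu$ and $\tilde v$ be independent centered stationary Gaussian processes on ${\mathbb Z}$, with spectra $\Phi$ and $(I-\theta_iZ_\perp^*Z_\perp)^{-1}$. Define
\begin{equation}
v=J^*\nu+Z_\perp^*M_iX\nu+\Pi\tilde v,\qquad x_0=(Zv)_0, \label{lfm}
\end{equation}
and let $Q_i$ be the resulting model. Since $J\Pi=0$ and $JZ_\perp^*=0$, its innovation process is $Jv=\nu$, whose law does not depend on $i$.

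At each frequency, (\ref{lfm}) is triangular with respect to the ranges of $J^*$ and $\Pi$. The spectrum of $v$ is therefore positive definite, with determinant $\det\Phi/\det(I-\theta_i\Sigma)$, and
\begin{equation}
\E_{Q_i}|v_t|^2=m+\int\big[\tr(\Phi-I)+\tr(X^*M_i\Sigma M_iX\Phi)+\tr(\Sigma M_i)\big]. \label{vpow}
\end{equation}
By the Szeg\H{o}--Kolmogorov formula, the expected relative entropy of $v_t$ given its entire past is
\[
c_i=\tfrac12\big(\E_{Q_i}|v_t|^2-m\big)-\Psi(M_\mu)-h(\theta_i).
\]
Conditioning on less information can only decrease this quantity. Also, the covariance of $x_0$ lies between two positive multiples of $P$. Hence $Q_i\in{\cal B}(c_i)$.

The stationary error of the linear policy $U\nu$ is
\[
e^\circ=Z_\perp v+X\nu=\theta_i^{-1}M_iX\nu+Z_\perp\tilde v,
\]
where we used $I+\Sigma M_i=\theta_i^{-1}M_i$. Its mean square $\rho_i$ satisfies
\[
\theta_i\rho_i=\int\big[\tr(X^*M_iX\Phi)+\tr(X^*M_i\Sigma M_iX\Phi)+\tr(\Sigma M_i)\big].
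\]
Subtracting the expression for $c_i$ gives
\[
\frac{\theta_i\rho_i}2-c_i=\Psi(M_\mu)+h(\theta_i)+\tfrac12\int\tr(X^*M_iX\Phi-\Phi+I).
\]
Since $X^*M_\mu X\Phi=\Phi-I$, averaging over $i$ proves (\ref{L2a}).

Now take any policy. Let $\tilde u_t=(U\nu)_t-u_t$ for $t\ge0$, and $\tilde u_t=0$ for $t<0$. Then $e=e^\circ+\tau+H\tilde u$ for $t\geq0$. The transient $\tau$ is a linear function of $(\nu_t)_{t<0}$, does not depend on the policy, and decays geometrically in mean square.

Let $\E_\Phi$ be the expectation under the common law of $\nu$, and let $\omega_T^2=\E_\Phi\sum_{t<T}|(H\tilde u)_t|^2$. If $\omega_T=\infty$, the cost is infinite. Otherwise the constant left inverse of $H$ gives $\E_\Phi\sum_{t<T}|\tilde u_t|^2=O(\omega_T^2)$. Observe that
\[
\sum_i\mu_i\theta_i\,\E_{Q_i}[e^\circ\,|\,\nu]=M_\mu X\nu=:\hat e .
\]
The cross spectrum of $H^*\hat e$ and $\nu$ is anticausal by (\ref{L1}). Thus the centered Gaussian vector $(H^*\hat e)_s$ is independent of $(\nu_t)_{t<s}$, and is orthogonal to $\tilde u_s$. It follows that
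\[
\E_\Phi\sum_{t<T}\hat e_t^\top(H\tilde u)_t=-\E_\Phi\sum_{s<T}\Big(\sum_{t\ge T}H_{t-s}^\top\hat e_t\Big)^{\!\top}\tilde u_s=O(\omega_T).
\]
The cross terms between $\tau$ and $H\tilde u$ are also $O(\omega_T)$. Expanding the square, we find
\begin{equation}
\sum_i\mu_i\theta_i\,\E_{Q_i}\sum_{t<T}|e_t|^2\ge\sum_i\mu_i\theta_i\,(T\rho_i+\omega_T^2)-C_8(1+\omega_T). \label{pyth}
\end{equation}
Minimizing over $\omega_T$ proves (\ref{L2b}). \eop

We next identify the minimax risk. The formula is the one expected from risk-sensitive duality \cite{PJD,BJP}. What must be checked is that the models of Lemma 2 reach every tolerance.

\stmt{Proposition 2} The map $\theta\mapsto\theta\Lambda'(\theta)-\Lambda(\theta)$ is an increasing bijection of $(0,\theta_\star)$ onto $(0,\infty)$. If $\theta(c)$ denotes its inverse, then for $c>0$
\begin{equation}
R^\star(c)=\frac{2\big(c+\Lambda(\theta(c))\big)}{\theta(c)}=\min_{0<\theta<\theta_\star}\frac{2(c+\Lambda(\theta))}\theta . \label{value}
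\end{equation}
Moreover, $R^\star(0)=2\Lambda'(0)=\alpha+\int\tr\Sigma$.

\stmt{Proof} Let $Q_\theta,c_\theta,\rho_\theta$ be given by Lemma 2 for the point mass at $\theta$. Apply Theorem 1 a) with $g$ equal to $\Lambda$ at a single point $\theta'$ and infinite elsewhere. Together with Lemma 2, this gives
\[
\frac{2(c_\theta+\Lambda(\theta))}{\theta}=\rho_\theta\le R^\star(c_\theta)\le\frac{2(c_\theta+\Lambda(\theta'))}{\theta'}\qquad\mbox{for all }\theta' .
\]
Thus (\ref{value}) holds at $c=c_\theta$, and the affine function $\theta'\mapsto\theta'\rho_\theta/2-c_\theta$ supports $\Lambda$ at $\theta$. So $\Lambda$ is convex.

The normal equations of (\ref{K}) show that $K(M_\theta)=\theta K((I-\theta\Sigma)^{-1})$ is analytic in $\theta$, including at $0$. Hence $\Lambda$ is analytic on $[0,\theta_\star)$, with $\Lambda(0)=0$ and $2\Lambda'(0)=\alpha+\int\tr\Sigma$. It follows that $c_\theta=\theta\Lambda'(\theta)-\Lambda(\theta)$ is analytic, nondecreasing, and tends to $0$ with $\theta$. The value $R^\star(0)$ is at most $\inf_\theta2\Lambda(\theta)/\theta=2\Lambda'(0)$, and at least the nominal optimum, which is the same number. It remains to show that $c_\theta$ is unbounded.

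Suppose it is bounded. By (\ref{mom}) and (\ref{vpow}), $\int\tr(\Sigma M_\theta)$ and $\int\tr\Phi$ stay bounded as $\theta\uparrow\theta_\star$. The largest eigenvalue of a Hermitian function in ${\cal R}$ is Lipschitz on the circle, and the reciprocal of a nonnegative Lipschitz function with a zero is not integrable. The first bound therefore forces $\theta_\star\sigma<1$. Then $M=M_{\theta_\star}$ is a weight, and $K=K(M)$ has norm one.

Since $X^*M_\theta X\ge\Xi(M_\theta)$, we have $\Phi\ge(I-\Xi(M_\theta))^{-1}$. The second bound, Fatou's lemma and the same Lipschitz argument give $\Xi(M)<I$ on the circle. By (\ref{struct}), the noninvertible operator $I-K$ is a finite rank perturbation of an invertible one. So it has a nonzero kernel.

On the other hand, (\ref{Phi}) gives $\int\tr\Phi=\sum_k\tr(a_ka_0^{-1}a_k^\top)$. This bounds first $a_0$ and then $\|a\|$. A weak limit of $a$ as $\theta\uparrow\theta_\star$ solves $(I-K)a=\iota$, so every $\nu$ in the kernel has $\nu_0=0$. By (\ref{shift}), $z^{-1}\nu$ is again in the kernel. Iterating gives $\nu=0$, a contradiction. \eop

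\stmt{Proof of Theorem 1 b) and c)} We begin with an observation. Let $r$ be finite, concave and nondecreasing with $r(c)\ge2c/\theta_\star$, and let $g(\theta)=\sup_{c>0}(\theta r(c)/2-c)$. Then
\begin{equation}
r_g(c)\le r(c)\qquad\mbox{for }c>0 . \label{bicon}
\end{equation}
Indeed, a supergradient of $r$ at $c$ must be at least $2/\theta_\star$, so it equals $2/\theta$ with $\theta\le\theta_\star$. For $\theta'<\theta$ we have $g(\theta')\le\theta r(c)/2-c$, and letting $\theta'\uparrow\theta$ proves (\ref{bicon}).

Given a policy $f$, define $\tilde R(c)$ like $R_f(c)$, but with the upper limit replaced by the limit along a fixed free ultrafilter on the integers. This limit is additive, and $\tilde R\le R_f$. The left side of (\ref{ball}) is convex in $Q$, by joint convexity of relative entropy. Mixing models therefore shows that the nondecreasing function $\tilde R$ is concave. If it is infinite at some $c>0$, it is infinite at all $c>0$, and b) holds with $g\equiv\infty$.

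Otherwise, Lemma 2 for point masses and Proposition 2 give
\begin{equation}
\tilde R(c)\ge R^\star(c)\ge2c/\theta_\star\qquad\mbox{for }c>0 . \label{tilde}
\end{equation}
Let $\tilde g(\theta)=\sup_{c>0}(\theta\tilde R(c)/2-c)$. By monotonicity, including $c=0$ does not change this supremum. For every mixture, (\ref{L2b}) and (\ref{L2a}) yield
\[
\sum_i\mu_i\tilde g(\theta_i)\ge\sum_i\mu_i\Big(\frac{\theta_i\tilde R(c_i)}2-c_i\Big)\ge\Psi(M_\mu)+\sum_i\mu_ih(\theta_i).
\]
So $\tilde g$ is feasible, and $r_{\tilde g}\le\tilde R\le R_f$ by (\ref{bicon}). This proves b).

If $R_f\le r$, then $r\ge\tilde R$ and $g\ge\tilde g$, so the conditions in c) are necessary. They are sufficient by a) and (\ref{bicon}). \eop

\section{Simultaneously Minimax Filters}
\label{sec:all}

We now ask when the envelope $R^\star$ is itself a risk curve. We use the conventions $\theta(0)=0$, $\theta(\infty)=\theta_\star$ and $1/0=\infty$.

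\stmt{Theorem 2} Let $0<\bar c\le\infty$ and $\bar\theta=\theta(\bar c)$. A single policy with $R_f(c)=R^\star(c)$ for all $0\le c<\bar c$ exists if and only if
\begin{equation}
\Psi\Big(\sum_i\mu_iM_{\theta_i}\Big)\le\sum_i\mu_i\Psi(M_{\theta_i}) \label{jensen}
\end{equation}
for all mixtures supported in $(0,\bar\theta)$. For every model, this condition holds when
\begin{equation}
\bar\theta\le\min\Big\{\frac1{4\sigma},\ \frac1{4\kappa},\ \frac{\alpha^2}{20p^2\kappa\sigma^2}\Big\}. \label{small}
\end{equation}

\stmt{Proof} If (\ref{jensen}) holds, the function equal to $\Lambda$ on $(0,\bar\theta)$ and to $\infty$ elsewhere is feasible. Theorem 1 a) and Proposition 2 provide the policy.

Conversely, let $f$ be such a policy. By (\ref{tilde}), the concave function $\tilde R$ of the preceding proof equals $R^\star$ on $(0,\bar c)$. For $\theta<\bar\theta$, the line $2(c+\Lambda(\theta))/\theta$ lies above $\tilde R$ on this interval and touches it at an interior point. It therefore lies above $\tilde R$ everywhere. Thus $\tilde g(\theta)\le\Lambda(\theta)$, and the feasibility of $\tilde g$ gives (\ref{jensen}).

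Assume now (\ref{small}). Let $\mu$ have mean $\theta'$ and variance $V$. Write $K_\theta=K(M_\theta)$ and $\Delta_\theta=\Delta(M_\theta)$, and let $\bar K$ and $\bar\Delta$ be their averages under $\mu$. We compare the loss from using one filter for several weights with the gain from the convexity of $-\ln\det$.

For the loss, put $W_\theta=(I-\theta\Sigma)^{-1}$. Then $I\le W_\theta\le\frac43I$ and $\|W_\theta-W_{\theta'}\|_\infty\le\frac{16}9\sigma|\theta-\theta'|$. Given $\nu\in\ell^2_+$, let $d$ be the optimal residual in (\ref{K}) for the weight $W_{\theta'}$. It satisfies $\|d\|^2\le\frac43\kappa\|\nu\|^2$. Since $W_{\theta'}d$ is orthogonal to $Hu$ for every strictly causal $u$,
\[
\|d-Hu\|^2_{W_\theta}\ge\|d\|^2_{W_\theta}-2\ip{(W_\theta-W_{\theta'})d}{Hu}+\|Hu\|^2\ge\|d\|^2_{W_\theta}-\|(W_\theta-W_{\theta'})d\|^2 .
\]
Minimize over $u$, multiply by $\theta$, and average. Since $d$ is a candidate residual for $M_\mu$, we obtain
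\[
K(M_\mu)\le\bar K+\gamma I,\qquad\gamma=5\kappa\sigma^2\bar\theta V .
\]
Here $\gamma\le5/256$, because $V\le\bar\theta^2/4$, and $\|\bar K\|\le\frac13$. Hence $I-K(M_\mu)\ge(1-\frac32\gamma)(I-\bar K)$. By (\ref{Psi}), $\Delta(M_\mu)\ge(1-\frac32\gamma)\bar\Delta$, so that
\begin{equation}
\Psi(M_\mu)\le-\tfrac12\ln\det\bar\Delta+p\gamma . \label{loss}
\end{equation}

For the gain, let $\theta_1<\theta_2$. Then $K_{\theta_1}\le(\theta_1/\theta_2)K_{\theta_2}$. The concavity of $\Delta$ in $K$, together with $\Delta\le I-K_{00}$, gives
\[
\Delta_{\theta_1}-\Delta_{\theta_2}\ge\frac{\theta_2-\theta_1}{\theta_2}(I-\Delta_{\theta_2})\ge(\theta_2-\theta_1)K(I)_{00}.
\]
So the variance of $\tr\Delta_\theta$ under $\mu$ is at least $\alpha^2V$. On $\{0<\Delta\le I\}$, the Hessian of $-\ln\det$ dominates the squared Frobenius norm. Therefore
\begin{equation}
\sum_i\mu_i\Psi(M_{\theta_i})+\tfrac12\ln\det\bar\Delta\ge\tfrac14\sum_i\mu_i\|\Delta_{\theta_i}-\bar\Delta\|_F^2\ge\frac{\alpha^2V}{4p}. \label{gain}
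\end{equation}
By (\ref{small}), $p\gamma\le\alpha^2V/(4p)$, and (\ref{jensen}) follows from (\ref{loss}) and (\ref{gain}). \eop

The next result covers all tolerances, with no condition on the model.

\stmt{Theorem 3} There is always a single policy such that
\begin{equation}
R_f(c)\le\big(1+\sigma\theta(c)\big)R^\star(c)<2R^\star(c)\qquad\mbox{for all }c\ge0 . \label{two}
\end{equation}
This policy is optimal for the nominal model. For state-feedback control, it is minimax for every tolerance.

\stmt{Proof} For $\vartheta\in(0,\theta_\star)$, let $\theta=\vartheta/(1+\sigma\vartheta)$ and $g(\theta)=\Lambda(\vartheta)$. Set $g=\infty$ elsewhere. We have $M_\theta\le\vartheta I\le M_\vartheta$. Since $K(\vartheta I)=\vartheta K(I)$, the function $\vartheta\mapsto\Psi(\vartheta I)$ is convex. Hence
\[
\Psi(M_\mu)\le\Psi\Big(\sum_i\mu_i\vartheta_iI\Big)\le\sum_i\mu_i\Psi(\vartheta_iI)\le\sum_i\mu_i\Psi(M_{\vartheta_i}).
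\]
As $h(\theta)\le h(\vartheta)$, the function $g$ is feasible. Taking $\vartheta=\theta(c)$ in (\ref{rg}), or letting $\vartheta\downarrow0$ if $c=0$, gives the first inequality of (\ref{two}). The second holds because $\sigma\theta(c)<1$. For state feedback $\xi=0$, so $\sigma=0$. \eop

\para{Risk-sensitive interpretation} By (\ref{DV}) and Lemma 2, no policy makes the exponential moment $\E\exp(\frac\theta2\sum_{t<T}|e_t|^2)$ grow at an exponential rate below $\Lambda(\theta)$. Suppose that (\ref{jensen}) holds, and let $\theta^\circ<\bar\theta$. Apply Proposition 1 to a fine grid of $(0,\theta^\circ]$, and use the monotonicity of the moment in $\theta$. This gives, for each $\epsilon>0$, one policy whose rate is within $\epsilon$ of the optimum for {\it every} risk-sensitivity parameter in $(0,\theta^\circ]$.

\para{Nonlinearity is necessary} In the filtering problem, consider an affine, possibly time-varying, filter which is minimax for some $c>0$. Let $U$ be given by Lemma 1 for $M_{\theta(c)}$. By (\ref{pyth}), the time average of $\E_\Phi|u_t-(U\nu)_t|^2$ tends to zero. This difference is affine in $\nu$ and $\Phi\ge I$, so the same is true under the nominal model. The nominal mean-square error of the filter is therefore
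\begin{equation}
\tr P+\int\tr(UU^*). \label{lin}
\end{equation}
Unless $U=0$, every affine minimax filter thus has a positive nominal loss, which the filter of Theorem 2 avoids.

\section{A Scalar Example}
\label{sec:ex}

Consider the filtering problem for
\[
x_{t+1}=Ax_t+\sqrt q\,v_{1t},\qquad y_t=x_t+v_{2t},\qquad A>0,\ q>0 .
\]
Here $F=A/(P+1)\in(0,1)$ and $q=P(1-AF)$, and we have
\[
S=\frac{P}{\sqrt{P+1}\,(1-Fz^{-1})},\qquad\Sigma=\frac{q}{(P+1)|1-Fz|^2}.
\]
In (\ref{struct}), $\Xi=0$ and $(Y\nu)_{\le0}=O(F)\nu(F)S$. So $K(M)$ has rank one, and its nonzero eigenvalue $k(M)$ determines $\Psi$:
\[
k(M)=\frac{P^2|O(F)|^2}{(P+1)(1-F^2)^2},\qquad
\Psi(M)=\psi(k(M)),\qquad\psi(k)=\frac12\ln\frac{1-F^2k}{1-k}.
\]

In the variable $\zeta=(z-F)/(1-Fz)$, the number $|O(F)|^2$ is the geometric mean of $M$ over $|\zeta|=1$. Define $w\in(0,1)$, increasing with $\theta$, by
\[
\frac1\theta=\frac{q\,\big(1+F^2+F(w+w^{-1})\big)}{(P+1)(1-F^2)^2}.
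\]
Then $M_\theta$ is a fixed multiple of $w/|1-w\zeta|^2$. With $b=P^2/(qF)$, and averages taken over $\zeta$, we find
\begin{equation}
k(M_\mu)=b\exp\int\ln\sum_i\frac{\mu_iw_i}{|1-w_i\zeta|^2},\qquad k(M_\theta)=bw . \label{kmu}
\end{equation}
The interval $(0,\theta_\star)$ corresponds to $0<k<\min\{1,b\}$.

\stmt{Proposition 3} Condition (\ref{jensen}) holds on $(0,\bar\theta)$ if and only if
\begin{equation}
\frac{(1-F^2)k}{1-k^2/b^2}\le\ln\frac{1-F^2k}{1-k} \label{scal}
\end{equation}
for all $k=k(M_\theta)$ with $\theta<\bar\theta$. If $A\ge1$, one filter is minimax for every $c\ge0$. If $b<1$, which is the case when $A<1$ and $q$ is small enough, no filter has this property.

\stmt{Proof} For $k=bw$ and $k'=bw'$, an expansion in powers of $\zeta$ gives
\begin{equation}
k\int\frac{|1-w'\zeta|^2}{|1-w\zeta|^2}=k+\frac{k(k-k')^2}{b^2-k^2}. \label{ar}
\end{equation}
Apply (\ref{jensen}) to the masses $1-t$ at $k'$ and $t$ at $k$, and differentiate at $t=0$. By (\ref{kmu}) and (\ref{ar}),
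\begin{equation}
k-k'+\frac{k(k-k')^2}{b^2-k^2}\le\frac{\psi(k)-\psi(k')}{\psi'(k')}. \label{pair}
\end{equation}
Letting $k'\to0$ yields (\ref{scal}).

Conversely, assume (\ref{scal}). From $\psi(k)=\frac12\int_{F^2}^1k(1-\tau k)^{-1}d\tau$ we get
\[
\frac{\psi(k)-\psi(k')}{\psi'(k')}-(k-k')=(k-k')^2\,
\frac{\int_{F^2}^1\frac{\tau}{1-\tau k}(1-\tau k')^{-2}d\tau}{\int_{F^2}^1(1-\tau k')^{-2}d\tau}.
\]
Both factors in the upper integrand increase with $\tau$. By Chebyshev's association inequality, the ratio is at least its value for $k'=0$. That value is at least $k/(b^2-k^2)$ by (\ref{scal}). Thus (\ref{pair}) holds for all $k,k'$ in the range.

Given a mixture, choose $k'$ such that $\psi(k')=\sum_i\mu_i\psi(k_i)$. The geometric mean of $|1-w'\zeta|^2$ is one. Insert this factor in (\ref{kmu}), bound the geometric mean by the arithmetic mean, and use (\ref{ar}) and (\ref{pair}). This gives
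\[
k(M_\mu)\le\sum_i\mu_i\Big(k_i+\frac{k_i(k_i-k')^2}{b^2-k_i^2}\Big)\le k',
\]
which is (\ref{jensen}).

Finally, $b=(A-F)/(F^2(1-AF))$. If $A\ge1$, then $b\ge F^{-2}$, so $k^2/b^2\le\tau k$ for all $\tau\ge F^2$ and $k<1$. The integral formula for $\psi$ then gives (\ref{scal}) on the whole range. If $b<1$, the left side of (\ref{scal}) is unbounded as $k\uparrow b$, while the right side stays bounded. For fixed $A<1$ and $q\to0$, we have $F\to A$ and $b\to0$. The assertions now follow from Theorem 2. \eop

In this example the loss in (\ref{lin}) is positive for every $c>0$. If $U$ were zero, Lemma 1 would make $M_\theta S\Phi$ anticausal. But this function is a nonzero multiple of
\[
\frac{1-Fz}{(1-Fz)(1-Fz^{-1})-\theta P(1-F^2)},
\]
which has a pole outside the unit disk. For a random walk observed in noise, no affine filter is therefore both nominally optimal and minimax for even one positive tolerance. A single nonlinear filter is nominally optimal and minimax for all of them.

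\section{Conclusion}
\label{sec:conc}

We have characterized the risk curves which can be achieved by causal filters and controllers under incremental relative entropy constraints. The only limitation comes from families of models with identically distributed innovations, and it is expressed by the inequalities (\ref{feas}). For small tolerances this limitation is inactive, so robustness requires neither knowledge of the tolerance nor any loss of long-run nominal performance. For arbitrary tolerances, the price of not knowing $c$ is less than a factor of two, and Theorem 2 decides when it vanishes.

Several questions remain. The results concern long-run averages, and our construction gives no useful bound on the length of its transient. A recursive implementation of fixed dimension with explicit finite-horizon guarantees would be valuable. Our upper bounds also hold if (\ref{ball}) is imposed conditionally on the past observations, or along every path, because these constraints define smaller sets of models. The converse has been proved only for the averaged constraint. Finally, we do not know the best constant in Theorem 3.

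\end{document}
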